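\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H^{d-1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Singular perturbations of arbitrary real order of non-convex functionals: anisotropic free-discontinuity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of non-convex gradient energies, of truncated quadratic or Perona--Malik type, perturbed by a Sobolev seminorm of any real order $r>1$, in any dimension and for any norm on the tensor of derivatives. The limit is the sum of a Dirichlet integral and a surface energy with density $|u^+-u^-|^{1/r}\varphi(\nu)$, where $\varphi$ is given by a cell formula. This extends a theorem of Solci on integer orders and the operator norm, and confirms her prediction for fractional orders. The range $r>1$ is optimal. By means of a Saint-Venant inequality for all positive powers of the one-dimensional Laplacian, we compute $\varphi$ for the operator norm and for all Hilbertian norms: it is the convex envelope of the explicit energy of one-dimensional profiles. An example shows that this description fails for general norms.
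\end{abstract}

\section{Introduction}
This paper is concerned with the behaviour as $\e\to0$ of the energies
\begin{equation}\label{Fe}
F_\e(u)=\int_\Omega f_\e(|\nabla u|)\,dx+\e^{2r-1}[u]_\Omega^2,
\end{equation}
in which a non-convex term, whose model is $f_\e(t)=\min\{t^2,1/\e\}$, is regularized by a Sobolev seminorm of real order $r>1$. Writing $r=k+s$, with $k$ an integer and $s\in[0,1)$, and fixing a norm $\|\cdot\|$ on symmetric $k$-tensors, we set
\begin{equation}\label{semi}
[u]_A^2=\begin{cases}\displaystyle\int_A\|\nabla^ku\|^2dx&\hbox{if }s=0,\\[3mm]
\displaystyle\int_A\int_A\frac{\|\nabla^ku(x)-\nabla^ku(y)\|^2}{|x-y|^{d+2s}}\,dy\,dx&\hbox{if }s>0.\end{cases}
\end{equation}
For moderate gradients the first term of \eqref{Fe} is a Dirichlet integral, while in a steep layer it only measures the volume of the layer. Its competition with the second term produces an energy on jump discontinuities.

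The case $r=2$ goes back to \cite{abg,ag,BDS}. Solci \cite{S} treated all integer orders $k\ge2$, with $\|\cdot\|$ the operator norm, and obtained the jump density $m_k|u^+-u^-|^{1/k}$. Braides and Fonseca \cite{BF} adapted her local interpolation method to the Perona--Malik potential, again for integer orders and the operator norm. Two questions were raised in \cite{S}: whether fractional perturbations give the exponent $1/(k+s)$ suggested by scaling, and what the limit is for other norms, when slicing no longer gives a sharp bound. The survey \cite{B} describes both as almost completely open. For double-well potentials, fractional orders have been studied in \cite{S2,BP} and general norms in \cite{BDT}.

We answer both questions. Our results (Theorems \ref{main} and \ref{tension}) may be summarized as follows. The hypotheses on $f_\e$, listed in Section \ref{sec:stat}, cover the potentials in the main theorems of \cite{S} and \cite{BF} and do not require monotonicity. They involve two constants $a,b>0$, both equal to $1$ in the model case.

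\smallskip
\noindent{\bf Theorem.} {\em Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. For every real $r>1$ and every norm $\|\cdot\|$, the functionals $F_\e$ $\Gamma$-converge, in measure and in $L^1(\Omega)$, to the functional defined on $GSBV(\Omega)$ by
\begin{equation}\label{F}
F(u)=a\int_\Omega|\nabla u|^2dx+\int_{S(u)}|u^+-u^-|^{\frac1r}\varphi(\nu_u)\,d\Hd,
\end{equation}
with $\varphi$ given by the cell formula \eqref{cell}. Let
\begin{equation}\label{const}
m_r=\frac{2r}{2r-1}\Big(\frac{\Gamma(2r)}{\Gamma(r)}\Big)^{\frac1r},\quad
\kappa=m_r\,b^{1-\frac1{2r}}c_{d,s}^{\frac1{2r}},\quad
N(\xi)=\big(|\xi|^s\|\xi^{\otimes k}\|\big)^{\frac1r},
\end{equation}
where $c_{d,0}=1$ and $c_{d,s}=\int_{\R^d}|e^{iy_1}-1|^2|y|^{-d-2s}dy$ for $s>0$. Then $\varphi\le\kappa N^{**}$, where $N^{**}$ is the convex envelope of $N$. Equality holds for the operator norm and for all norms induced by a scalar product, but not for all norms.}

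\smallskip
The range of $r$ cannot be enlarged. If $r\le1$ the functional \eqref{F} is not lower semicontinuous, as is seen by approximating a steep affine function with staircases, so that it is not a $\Gamma$-limit.

Instead of looking for points where the intermediate derivatives are small, we use the fact that a polynomial is controlled by its values on any set of fixed density. Together with a Calder\'on--Zygmund stopping time, this gives the following estimate (see Lemma \ref{oned}).

\smallskip
\noindent{\bf Lemma.} {\em If $I$ is a bounded interval and $g=\int_I\min\{|u'|,1/\e\}\,dt+\e^{2r-1}[u]_I^2$ does not exceed $|I|/(4\e)$, then $\int_I|u'|\,dt\le C(g+g^r)$.}

\smallskip
Estimates of this type yield compactness, the absence of a Cantor part and the bulk lower bound. For the surface term we use the blow-up method of Fonseca and M\"uller \cite{FM}, as suggested in \cite{S}, and compare with periodic profiles (see \cite{P} for cell formulas of this kind). There are two obstacles. First, functions cannot be truncated, so that boundary values must be changed without any integral bound of order one. We use De Giorgi's averaging argument with a cut-off whose width varies from point to point. Second, the cell formula charges every point where the gradient is not zero, so that small gradients must be removed altogether. We do this at a scale selected by a square-function estimate, by rounding local averages. This is a smooth counterpart of the coarea argument used for free-discontinuity problems, e.g.~in \cite{BDV}.

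For integer $r$ the constant $m_r$ comes from a computation on polynomials, as noted in \cite{BF}. For fractional $r$ one has to prove that an optimal transition takes place on a single interval. This is a Saint-Venant inequality for $(-\Delta)^{r-1}$ on the line, for which symmetrization is not available if $r>2$. The closest result we know is the Faber--Krahn inequality of Abatangelo and Jarohs \cite{AJ} in the same setting. Our proof is a pointwise comparison of Poisson kernels.

\smallskip
Section \ref{sec:stat} contains the statements and the solution of the one-dimensional profile problem. Section \ref{sec:local} contains the three local estimates just described, which are used in Section \ref{sec:proof} to prove the convergence theorem. In Section \ref{sec:tension} we compute $\varphi$ and give the counterexample.

\smallskip
Some questions are left open. We do not characterize all the norms for which $\varphi=\kappa N^{**}$, and we consider neither vector-valued functions nor sums of perturbations of different orders.

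\section{Statement and preliminaries}\label{sec:stat}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set with Lipschitz boundary, as in \cite[Remark 2]{S}. We define $F_\e$ by \eqref{Fe} on $H^r(\Omega)$, and as $+\infty$ on all other measurable functions. We write $F_\e(u;A)$ for the same energy with $A$ in the place of $\Omega$. The Borel functions $f_\e\colon[0,+\infty)\to[0,+\infty)$ satisfy the following conditions as $\e\to0$, for some $a,b>0$:
\begin{enumerate}
\item[(H1)] $f_\e(t)\to at^2$ locally uniformly in $[0,+\infty)$;
\item[(H2)] the functions $t\mapsto\e f_\e(t/\e)$ are equibounded on $[0,1]$ and converge to $b$ locally uniformly in $(0,+\infty)$;
\item[(H3)] for all $\lambda>0$ and $b'\in(0,b)$ there exists $M$ such that, for $\e$ small enough, $f_\e(t)\ge b'\min\{\lambda t,1/\e\}$ for all $t\ge M$.
\end{enumerate}
We refer to \cite{AFP} for the space $GSBV(\Omega)$, the jump set $S(u)$, its normal $\nu_u$ and the traces $u^\pm$. We set $F=+\infty$ outside $GSBV(\Omega)$.

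Let $\nu$ be a unit vector, let $Q'\subset\nu^\perp$ be a $(d-1)$-dimensional cube of side $L$, and let $Y=Q'+\R\nu$. A {\em transition from $0$ to $z$}, with normal $\nu$ and period $L$, is a function $v\in H^r_{\rm loc}(\R^d)$ which is periodic with respect to the edges of $Q'$, vanishes for $x\cdot\nu$ large and negative, and equals $z$ for $x\cdot\nu$ large and positive. Unless otherwise stated, $z=1$. If $d=1$ then $Y=\R$ and $L$ plays no role. We define $[v]_\#^2$ as in \eqref{semi}, integrating in $x$ over $Y$ and in $y$ over $\R^d$, and we set
\begin{equation}\label{cell}
\varphi(\nu)=\inf\Big\{L^{1-d}\big(b\,|Y\cap\supp\nabla v|+[v]_\#^2\big)\Big\},
\end{equation}
the infimum being taken over all $Q'$ and all $C^\infty$ transitions $v$ with normal $\nu$.

\begin{theorem}[$\Gamma$-convergence and coerciveness]\label{main}
Let $r>1$, let $\|\cdot\|$ be any norm, and assume {\rm(H1)--(H3)}. Then $F_\e$ $\Gamma$-converges to the functional $F$ given by \eqref{F} and \eqref{cell}, both in measure and in $L^1(\Omega)$.

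Moreover, if $\Omega$ is connected, $\e_n\to0$ and $\sup_nF_{\e_n}(u_n)<+\infty$, then there are constants $c_n$ such that a subsequence of $u_n-c_n$ converges in measure, and in $L^1(\Omega)$ if $d=1$, to some $u\in GSBV(\Omega)$.
\end{theorem}

\begin{theorem}[The surface tension]\label{tension}
With the notation in \eqref{const}:
\begin{enumerate}
\item[\rm(i)] $\varphi\le\kappa N^{**}$ for every norm;
\item[\rm(ii)] $\varphi=\kappa N^{**}$ if the norm is induced by a scalar product, and in particular if $d=1$;
\item[\rm(iii)] $\varphi\equiv\kappa$ if $\|T\|\ge|T(\nu,\dots,\nu)|$ and $\|\nu^{\otimes k}\|=1$ for all $T$ and all unit vectors $\nu$, as for the operator norm and the Euclidean norm;
\item[\rm(iv)] for $d=2$ and $r=3$ there is a norm such that $\varphi(e_1)<\kappa N^{**}(e_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Admissible potentials]\rm
Let $f\ge0$ be a bounded Borel function with $f(0)=0$, $f'(0)=a$, $f(+\infty)=b$ and $\inf_{[\delta,+\infty)}f>0$ for all $\delta>0$. This includes the increasing functions considered in \cite{S}. Then $f_\e(t)=f(\e t^2)/\e$ satisfies (H1) and (H2). It satisfies (H3) since for each $b'<b$ there is $c>0$ such that $f(z)\ge\min\{cz,b'\}$.

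The potential $f_\e(t)=\frac1{\e|\log\e|}\log(1+\e|\log\e|t^2)$ of \cite{BF} satisfies (H1) and (H2) with $a=b=1$. Hence, for small $\e$, the inequality $f_\e(t)\ge b'\lambda t$ holds at $t=\lambda$ and at $t=1/(\lambda\e)$. It holds in between because $f_\e(t)/t$ first increases and then decreases. Since $f_\e$ is increasing, (H3) follows.
\end{remark}

\subsection{Inequalities on cubes}
In the next lemma the constants depend on $d$, $r$ and the norm, and $C_\beta$ also on $\beta$. We refer to \cite{L} for standard facts on fractional Sobolev spaces.

\begin{lemma}\label{cube}
Let $Q$ be a cube of side $h$ and $u\in H^r(Q)$. If $D\subset Q$ and $|D|\ge\beta|Q|>0$, then for $j\in\{0,1\}$
\begin{equation}\label{remez}
\|\nabla^ju\|_{L^2(Q)}\le C_\beta\big(h^{-\frac d2}\|\nabla^ju\|_{L^1(D)}+h^{r-j}[u]_Q\big).
\end{equation}
If $\psi\in C_c^\infty(Q)$ and $|\nabla^j\psi|\le Ch^{-j}$ for $j\le k+1$, then
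\begin{equation}\label{cut}
[\psi u]_{\R^d}+h^{-s}\big(\|\nabla^ku\|_{L^2(Q)}+\|\nabla^k(\psi u)\|_{L^2(Q)}\big)\le C\big(h^{-r}\|u\|_{L^2(Q)}+[u]_Q\big).
\end{equation}
\end{lemma}
\begin{proof}
By scaling we take $h=1$. Poincar\'e's inequality gives a polynomial $p$ of degree at most $k$ with $\|u-p\|_{H^k(Q)}\le C[u]_Q$. All such polynomials satisfy $\|p\|_{L^2(Q)}\le C_\beta\|p\|_{L^1(D)}$. Otherwise, by compactness there would be a polynomial $p\ne0$ and sets $D_n$ with $|D_n|\ge\beta$ and $\int_{D_n}|p|\to0$, which is impossible since $\{p=0\}$ is negligible. Applying this to $p$ and its derivatives we get \eqref{remez}.

We also get $\|u\|_{H^k(Q)}\le C(\|u\|_{L^2(Q)}+[u]_Q)$, and \eqref{cut} follows from Leibniz's rule. For pairs with one point outside $Q$ we use that $|\nabla^j\psi|\le C\dist(\cdot,\partial Q)$ for $j\le k$.
\end{proof}

If each point belongs to at most $n$ of the sets $A_i\subset A$, and $\supp g_i\subset A_i$, then
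\begin{equation}\label{overlap}
\sum_i[u]^2_{A_i}\le n[u]_A^2,\qquad\Big[\sum_ig_i\Big]^2_{\R^d}\le2n\sum_i[g_i]^2_{\R^d}.
\end{equation}
The second inequality holds because at most $2n$ terms contribute at each pair $(x,y)$.

We also need a slicing inequality, with no control on the sharp constant. Let $Q$ be a cube with an edge parallel to the unit vector $e$. For $y\in e^\perp$ set $u_y(t)=u(y+te)$ on $Q_y=\{t:y+te\in Q\}$. Then
\begin{equation}\label{slice}
\int_{e^\perp}[u_y]^2_{Q_y}\,dy\le[u]_Q^2,
\end{equation}
provided that the seminorm on the left is defined with the norm $c_0|\cdot|$, for a small $c_0>0$ independent of $Q$ and $e$. This is clear if $s=0$. If $s>0$, with $g=\nabla^ku$, we average the inequality
$$|g(x)-g(x+te)|^2\le2|g(x)-g(z)|^2+2|g(z)-g(x+te)|^2$$
over $z\in Q\cap B(x,|t|)$, a set of measure at least $c|t|^d$. We then integrate with respect to $|t|^{-1-2s}dt\,dx$, using that $\int_{|t|\ge\rho/2}|t|^{-1-2s-d}dt=C\rho^{-d-2s}$.

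\subsection{The one-dimensional optimal profile}
Let $\sigma=r-1$, and let $\mathcal E(w)=\|(-\Delta)^{\sigma/2}w\|^2_{L^2(\R)}$.

\begin{proposition}[A Saint-Venant inequality of arbitrary order]\label{SV}
For all $w\in C_c^\infty(\R)$ we have
\begin{equation}\label{SVineq}
\Big(\int_\R w\,dt\Big)^2\le\frac{\Gamma(r)^2}{\Gamma(2r-1)\Gamma(2r)}\,|\supp w|^{2r-1}\,\mathcal E(w).
\end{equation}
For all $b,c>0$ we have
\begin{equation}\label{profile}
\inf\Big\{b|\supp w|+c\,\mathcal E(w):w\in C_c^\infty(\R),\ \int_\R w\,dt=1\Big\}=m_r\,b^{1-\frac1{2r}}c^{\frac1{2r}},
\end{equation}
and this value is the energy of a multiple of $(1-\alpha^2t^2)_+^{r-1}$ with integral $1$, for a suitable $\alpha>0$.
\end{proposition}

\begin{proof}
{\em Step 1: a representation formula.} For an interval $I=(x_0,x_1)$ let $q_I(x)=|(x-x_0)(x-x_1)|$, and let $\gamma=\Gamma(2\sigma+1)$. For $y\notin\overline I$ we have
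\begin{equation}\label{getoor}
(-\Delta)^\sigma(q_I^\sigma\chi_I)=\gamma,\qquad(-\Delta)^\sigma\Big(\frac{q_I^\sigma\chi_I}{|\cdot-y|}\Big)=\frac{\gamma\,q_I(y)^\sigma}{|\cdot-y|^{1+2\sigma}}\qquad\hbox{in }I.
\end{equation}
For $\sigma<1$ the first identity is classical \cite{G}, and the second is its Kelvin transform with centre $y$. Once tested with a function in $C_c^\infty(I)$, all terms are analytic in $\{{\rm Re}\,\sigma>0\}$, so that \eqref{getoor} holds for all $\sigma>0$. The two functions to which $(-\Delta)^\sigma$ is applied belong to $H^\sigma(\R)$. We also recall that, off the diagonal, the kernel of $(-\Delta)^\sigma$ is $-\gamma\frac{\sin\pi\sigma}\pi|x-y|^{-1-2\sigma}$.

Let $U$ be a finite union of bounded open intervals with disjoint closures, and $\ell=|U|$. Let $W\in H^\sigma(\R)$ be the weak solution of $(-\Delta)^\sigma W=\gamma$ in $U$ with $W=0$ outside $U$. If $I$ is a component of $U$, then $W\chi_I\in H^\sigma(\R)$ and
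$$(-\Delta)^\sigma(W\chi_I)=\gamma+\gamma\frac{\sin\pi\sigma}\pi\int_{U\setminus I}\frac{W(y)}{|\cdot-y|^{1+2\sigma}}\,dy\qquad\hbox{in }I.$$
By \eqref{getoor} and the uniqueness of weak solutions on $I$,
\begin{equation}\label{poisson}
W(x)=q_I(x)^\sigma+\frac{\sin\pi\sigma}\pi\int_{U\setminus I}\frac{q_I(x)^\sigma}{q_I(y)^\sigma}\,\frac{W(y)}{|x-y|}\,dy\qquad\hbox{for }x\in I.
\end{equation}
The kernel in this formula is the higher-order Poisson kernel of \cite{AJS}.

\smallskip
{\em Step 2: a pointwise comparison.} Let $\Phi(x)=|U\cap(-\infty,x)|$ be the map that closes the gaps of $U$, and let $p=\Phi(\ell-\Phi)$. We claim that $|W|\le p^\sigma$ in $U$.

On each component $I=(x_0,x_1)$ define
$$\varrho(x)=\frac{q_I(x)}{|I|}=\Big(\frac1{x-x_0}+\frac1{x_1-x}\Big)^{-1}.$$
The last expression shows that $q_I\le\ell\varrho\le p$ in $I$. If $s=0$ then $W=q_I^\sigma$ in $I$, and the claim follows.

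Let then $s>0$, so that $\sigma=k-1+s$. Consider the Poisson kernel of order $s$ and the associated operator on $L^\infty(U)$:
$$P_I(x,y)=\frac{\sin\pi s}\pi\frac{q_I(x)^s}{q_I(y)^s|x-y|},\qquad Kg(x)=\int_{U\setminus I}P_I(x,y)g(y)\,dy\quad(x\in I).$$
A bounded continuous function on $\R$ which is $s$-harmonic in $I$ is reproduced in $I$ by integrating it against $P_I$ over $\R\setminus I$ (see \cite{Bu}). In particular $K1<1$ in $I$. Since $K1$ is continuous in $I$ and tends to $0$ at the endpoints, we have $\sup_UK1<1$.

If $y\in U\setminus I$ then $\varrho(y)\le\dist(y,I)\le q_I(y)/|I|$, and therefore
$$\frac{q_I(x)}{q_I(y)}\le\frac{\varrho(x)}{\varrho(y)}\qquad\hbox{for }x\in I.$$
By \eqref{poisson}, the function $Z=|W|/(\ell\varrho)^{k-1}$ is bounded and satisfies $Z\le q_I^s+KZ$ in each $I$.

On the other hand, let $J=\Phi(I)$ and $g=q^s_{(0,\ell)}\chi_{(0,\ell)}$. By \eqref{getoor} the function $g-q_J^s\chi_J$ is $s$-harmonic in $J$, so that
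$$g=q_J^s+\int_{(0,\ell)\setminus J}P_J(\cdot,y)g(y)\,dy\qquad\hbox{in }J.$$
The map $\Phi$ is a translation on each component and does not increase distances. Hence $P_J(\Phi(x),\Phi(y))\ge P_I(x,y)$, and $p^s\ge q_I^s+K(p^s)$ in $I$. We obtain $Z-p^s\le K(Z-p^s)$, which implies $Z\le p^s$ since $\sup_U K1<1$. As $\ell\varrho\le p$, the claim is proved.

\smallskip
{\em Step 3: conclusion.} If $\supp w\subset U$, the equation for $W$ and the Cauchy--Schwarz inequality give
$$\gamma^2\Big(\int w\Big)^2\le\mathcal E(W)\mathcal E(w)=\gamma\,\mathcal E(w)\int W\le\gamma\,\mathcal E(w)\int_0^\ell t^\sigma(\ell-t)^\sigma dt.$$
The last integral equals $\ell^{2r-1}\Gamma(r)^2/\Gamma(2r)$. Letting $\ell\to|\supp w|$ we get \eqref{SVineq}. By \eqref{getoor} equality holds in \eqref{SVineq} for $w=q_I^\sigma\chi_I$, which can be approximated by mollification. Hence the infimum in \eqref{profile} equals
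$$\min_{T>0}\Big(bT+\frac c{2r-1}\,\frac{\Gamma(2r)^2}{\Gamma(r)^2}\,T^{1-2r}\Big)=m_r\,b^{1-\frac1{2r}}c^{\frac1{2r}},$$
as claimed.
\end{proof}

\subsection{Bounds for the jump energy density}
For periodic functions in $L^2(Y)$ we use Fourier series in the tangential variables and the Fourier transform in the normal one. We write $d\xi$ for the corresponding Plancherel measure. If $v$ is a transition then $\nabla v\in L^2(Y)$ is curl free, so that $\widehat{\nabla v}=i\xi\hat v$ almost everywhere for a scalar function $\hat v$. If $\|\cdot\|^2$ is a non-negative quadratic form, then
\begin{equation}\label{planch}
[v]^2_\#=c_{d,s}\int|\xi|^{2s}\|\xi^{\otimes k}\|^2|\hat v|^2d\xi.
\end{equation}
Consequently, for any norm $[v]_\#^2$ is equivalent to $\int|\xi|^{2r}|\hat v|^2d\xi$, with constants independent of $Y$.

\begin{lemma}\label{bounds}
The function $\varphi$ is even, continuous and strictly positive, and $\varphi\le\kappa N$. If $e\in\R^d$ is such that
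\begin{equation}\label{calib}
[v]_\#^2\ge c_{d,s}\int|e\cdot\xi|^{2r}|\hat v|^2d\xi
\end{equation}
for all smooth transitions with normal $\nu$, then $\varphi(\nu)\ge\kappa\,e\cdot\nu$.
\end{lemma}
\begin{proof}
If $v(x)=V(x\cdot\nu)$, then $\nabla^kv=V^{(k)}\nu^{\otimes k}$, and \eqref{planch} for the Euclidean norm gives $[v]_\#^2=L^{d-1}c_{d,s}\|\nu^{\otimes k}\|^2\mathcal E(V')$. Hence $\varphi\le\kappa N$ by \eqref{profile}.

Assume \eqref{calib}, with $e\cdot\nu>0$. The set $\{y+te:y\in Q',t\in\R\}$ is a periodicity cell, parameterized with Jacobian $e\cdot\nu$. The functions $w_y(t)=e\cdot\nabla v(y+te)$ belong to $C_c^\infty(\R)$ and have integral $1$. The variable dual to $t$ is $e\cdot\xi$, so that Plancherel's theorem and \eqref{profile} give
\begin{align*}
b|Y\cap\supp\nabla v|+[v]_\#^2&\ge(e\cdot\nu)\int_{Q'}\big(b|\supp w_y|+c_{d,s}\mathcal E(w_y)\big)dy\\
&\ge\kappa\,(e\cdot\nu)L^{d-1}.
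\end{align*}
Since \eqref{calib} always holds when $e$ is a small multiple of $\nu$, we have $\varphi>0$.

Replacing $v$ with $1-v$ shows that $\varphi$ is even. Composing $v$ with the inverse of a rotation $R$ gives $\varphi(R\nu)\le(1+C|R-{\rm Id}|)\varphi(\nu)$, and hence continuity.
\end{proof}

\section{Local estimates for truncated linear energies}\label{sec:local}
In this section, and in the proofs of compactness and of the lower bound, we assume that $b=1$. This amounts to dividing $F_\e$ by $b$ and rescaling the norm. For $\lambda>0$ we set
$$G^\lambda_\e(u;A)=\int_A\min\Big\{\lambda|\nabla u|,\frac1\e\Big\}dx+\e^{2r-1}[u]_A^2.$$
For a transition $v$ we define $G_\e^\lambda(v;\#)$ in the same way, using $Y$ and $[v]_\#$. By (H3), for $b'<1$ and small $\e$ we have
\begin{equation}\label{FG}
F_\e(u;A)\ge b'\big(G_\e^\lambda(u;A)-\lambda M|A|\big).
\end{equation}

\subsection{Large derivatives in dimension one}

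\begin{lemma}\label{oned}
Let $I$ be a bounded interval, $u\in H^r(I)$ and $0\le M\le1/(\lambda\e)$. Assume that
$$g:=\int_{I\cap\{|u'|>M\}}\min\Big\{\lambda|u'|,\frac1\e\Big\}dt+\e^{2r-1}[u]_I^2\le\frac{|I|}{4\e}.$$
Then, with $C$ depending only on $r$ and the norm,
$$\int_{I\cap\{|u'|>M\}}|u'|\,dt\le C\Big(\frac g\lambda+M\e g+g^r\Big).$$
\end{lemma}
\begin{proof}
Let $E=\{|u'|>1/(\lambda\e)\}$, so that $|E|\le\e g\le|I|/4$. The integral of $|u'|$ over $\{|u'|>M\}\setminus E$ is at most $g/\lambda$.

Consider the maximal dyadic subintervals $J$ of $I$ such that $|E\cap J|>|J|/4$. They are disjoint, they cover almost all of $E$, and $\sum|J|\le4\e g$. By maximality $|E\cap J|\le|J|/2$. Applying \eqref{remez} with $D=J\setminus E$ we get
$$\int_J|u'|\,dt\le C\int_{J\setminus E}|u'|\,dt+C|J|^{r-\frac12}[u]_J.$$
The sum over $J$ of the first terms is at most $C(g/\lambda+4M\e g)$. Since $2r-1\ge1$, the sum of the second terms is at most
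$$C\Big(\sum|J|^{2r-1}\Big)^{\frac12}[u]_I\le C(\e g)^{r-\frac12}\e^{\frac12-r}g^{\frac12}=Cg^r,$$
which completes the proof.
\end{proof}

\subsection{Change of boundary values}
Let $Q(t)=tQ(1)$, where $Q(1)$ is an open unit cube centred at $0$ with a face orthogonal to $\nu$.

\begin{lemma}\label{glue}
Let $\e_n\to0$, let $v_n\to z\chi_{\{x\cdot\nu>0\}}$ in $L^{1/r}_{\rm loc}(Q(1))$, and assume that $\e_n^{2r-1}[v_n]^2_{Q(1)}$ is bounded. For every $\tau\in(\frac12,1)$ there are transitions $\tilde v_n$ from $0$ to $z$, with normal $\nu$ and period $t_n\in(\tau,1)$, such that for all $\lambda$
$$G^\lambda_{\e_n}(\tilde v_n;\#)\le G^\lambda_{\e_n}(v_n;Q(1))+o(1).$$
\end{lemma}
\begin{proof}
We omit the index $n$, and fix $\tau<\tau'<\tau''<1$. Let $\bar v(x)=zV(x\cdot\nu/\e)$, where $V$ is smooth, $V=0$ on $(-\infty,-1]$ and $V=1$ on $[1,+\infty)$. Set $w=v-\bar v$. Then $\e^{2r-1}[w]^2_{Q(1)}\le C$, and the function $g=\e|w|^{1/r}\chi_{Q(\tau'')}$ satisfies $\int g=o(\e)$.

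\smallskip
{\em Step 1: a variable width.} Call a cube of centre $y$ and side $\rho$ {\em heavy} if the integral of $g$ over it is at least $\rho^{d+1}$. Define
$$h(x)=\max\Big\{\e^2,\ \sup_{\rm heavy\ cubes}\Big(\rho-\frac{|x-y|}{2\sqrt d}\Big)\Big\}.$$
The function $h$ is $\frac1{2\sqrt d}$-Lipschitz, and $\e^2\le h\le\e^{1/(d+1)}$ for large $n$. By Vitali's lemma there are disjoint heavy cubes, with centres $y_j$ and sides $\rho_j$, such that each heavy cube of side $\rho$ meets one of them with $\rho_j\ge\rho/2$. Then $h\le\e^2+\sum_j2\rho_j\chi_{B(y_j,C\rho_j)}$, so that
$$\int_{Q(1)}h\,dx\le\e^2+C\sum_j\rho_j^{d+1}\le\e^2+C\int g\,dx=o(\e).$$

Whitney's construction (see \cite[Section 1.4]{H}) gives cubes $B_i$ with bounded overlap, with centres $x_i$ and sides $h_i=h(x_i)$, and a partition of unity $\psi_i\in C_c^\infty(B_i)$ with $|\nabla^j\psi_i|\le C_jh_i^{-j}$. Note that $h_i/2\le h\le2h_i$ on $B_i$. We only keep the cubes meeting $Q(\tau')$, which lie in $Q(\tau'')$ for large $n$.

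No cube with centre $x_i$ and side larger than $h_i$ is heavy. Hence the mean of $|w|^{1/r}$ on $B_i$ is at most $h_i/\e$, and $|w|\le(2h_i/\e)^r$ on at least half of $B_i$. By \eqref{remez},
$$a_i:=\frac{h_i^d}\e+\e^{2r-1}\big(h_i^{-2r}\|w\|^2_{L^2(B_i)}+[w]^2_{B_i}\big)\le C\Big(\frac{h_i^d}\e+\e^{2r-1}[w]^2_{B_i}\Big).$$
Using \eqref{overlap} we deduce that
\begin{equation}\label{hiai}
\sum_ih_ia_i\le\frac C\e\int_{Q(1)}h\,dx+C\sup h=o(1).
\end{equation}

{\em Step 2: choice of the cut.} For $t\in(\tau,\tau')$ let $d_t=\dist(\cdot,\partial Q(t))$, and set
$$I_t=\Big\{i:\inf_{B_i}d_t<h_i\Big\},\qquad\zeta_t=\sum_{i\in I_t}\psi_iw,\qquad w_t=(w-\zeta_t)\chi_{Q(t)}.$$
Then $w_t\in H^r(\R^d)$, and $d_t\ge h/2$ on its support. By \eqref{cut} and \eqref{overlap},
\begin{equation}\label{zeta}
\frac{|\supp\zeta_t|}\e+\e^{2r-1}[\zeta_t]^2_{\R^d}+\e^{2r-1}\int\frac{|\nabla^k\zeta_t|^2}{h^{2s}}dx\le C\sum_{i\in I_t}a_i.
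\end{equation}
Each $i$ belongs to $I_t$ for a set of values of $t$ of measure at most $Ch_i$. By \eqref{hiai}, the integral in $t$ of the right-hand side tends to $0$.

If $s>0$ we also need to estimate
$$X_t:=\e^{2r-1}\int_{Q(t)}\frac{|\nabla^kw_t|^2}{d_t^{2s}}dx\le C\sum_{i\in I_t}a_i+C\e^{2r-1}\int_{Q(\tau')}\frac{|\nabla^kw|^2}{(h+d_t)^{2s}}dx.$$
We have $\int_\tau^{\tau'}(h+d_t)^{-2s}dt\le C(h^{1-2s}+|\log\e|)$, and by \eqref{cut}
$$\e^{2r-1}\int_{Q(\tau')}|\nabla^kw|^2h^{1-2s}dx\le C\sum_ih_ia_i=o(1).$$
As for the logarithmic term, the function $\e^{r-1/2}w$ has bounded seminorm, and the square of its norm in $L^2(Q(\tau'))$ is at most $\sum_ih_i^{2r}a_i\le C\e^{(2r-1)/(d+1)}$. Since $k<r$, by interpolation $\e^{2r-1}\|\nabla^kw\|^2_{L^2(Q(\tau'))}\le C\e^c$ for some $c>0$. Hence $\int_\tau^{\tau'}X_t\,dt\to0$.

We can then choose $t=t_n$ so that the quantities in \eqref{zeta} tend to $0$, and so does $X_t$ if $s>0$.

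\smallskip
{\em Step 3: periodic extension.} Let $W$ be the sum of the translates of $w_t$ by the lattice generated by the edges of $Q(t)$ orthogonal to $\nu$, and let $\tilde v=\bar v+W$. Then $\tilde v=v-\zeta_t$ in $Q(t)$, and $\nabla\tilde v=0$ in the rest of the strip $Y=Q(t)+\R\nu$. By \eqref{zeta},
$$G_\e^\lambda(\tilde v;Q(t))\le G_\e^\lambda(v;Q(1))+o(1).$$
This concludes the proof if $s=0$.

If $s>0$ it remains to consider the pairs $(x,y)$ which do not belong to the same translate of $Q(t)$. By periodicity we may exchange the roles of $x$ and $y$ in integrals over this set. The contribution of $W$ is then at most $CX_t$. The function $\nabla^k\bar v$ vanishes outside $\{|x\cdot\nu|\le\e\}$ and satisfies $|\nabla^k\bar v(x)-\nabla^k\bar v(y)|\le C\e^{-k}\min\{1,|x-y|/\e\}$. Its contribution is therefore at most
$$\frac C\e\int_{Q(t)\cap\{|x\cdot\nu|\le\e\}}\Big(1+\frac{d_t}\e\Big)^{-2s}dx,$$
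which tends to $0$.
\end{proof}

\subsection{Removal of small gradients}
The essential feature of the next lemma is that $\lambda_\delta$ does not depend on the period.

\begin{lemma}\label{flat}
For every $\delta>0$ there exists $\lambda_\delta$ such that
$$L^{d-1}\varphi(\nu)\le(1+\delta)\,G^\lambda_1(v;\#)$$
for all $\lambda\ge\lambda_\delta$ and all transitions $v$ with normal $\nu$ and period $L\ge1$.
\end{lemma}
\begin{proof}
All sums and measures refer to one period, and $\|\cdot\|_2$ is the norm of $L^2(Y)$. Let $E=\{|\nabla v|>1/\lambda\}$ and
$$\Lambda=G_1^\lambda(v;\#)=|E|+\lambda\int_{Y\setminus E}|\nabla v|\,dx+[v]_\#^2.$$
We fix $\beta\in(0,\frac12)$ and an integer $J\ge1$, and assume that $\lambda\ge J2^{(J+2)(r-1)}$.

\smallskip
{\em Step 1: choice of a scale.} Let $\theta,\vartheta\in C_c^\infty(\R^d)$ have integral $1$, with $\theta\ge0$ and with the moments of $\vartheta$ of orders $1,\dots,k$ equal to $0$. Let $\theta_h,\vartheta_h$ be the corresponding mollifiers, let $v_h=v*\vartheta_h$, and set
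\begin{align*}
\omega(h)={}&h^{-2r}\|v-v_h\|_2^2+h^{2-2r}\|\nabla(v-v_h)\|_2^2\\
&+h^{2(k+1-r)}\|\nabla^{k+1}v_h\|_2^2+[v_h-v*\theta_h]_\#^2.
\end{align*}
We have $|1-\hat\vartheta(\xi)|\le C\min\{1,|\xi|^{k+1}\}$, the functions $\hat\theta$ and $\hat\vartheta$ decay rapidly, and $1<r<k+1$. Hence there is $c>0$ such that
$$\omega(h)\le C\int\min\{|h\xi|,|h\xi|^{-1}\}^c\,|\xi|^{2r}|\hat v|^2d\xi.$$
The sum of $\omega(h)$ over $h=2^{-j}L/\lceil L\rceil$, $j=2,\dots,J+1$, is thus at most $C\Lambda$. We fix one of these values of $h$ such that $\omega(h)\le C\Lambda/J$. Note that $L/h$ is an integer and $1/\lambda\le h^{r-1}/J$. Since $[\cdot]_\#$ is a translation-invariant seminorm we have $[v*\theta_h]_\#\le[v]_\#$, and therefore
\begin{equation}\label{vh}
[v_h]_\#\le[v]_\#+C(\Lambda/J)^{\frac12}.
\end{equation}

{\em Step 2: cubes with small gradient.} Subdivide $Y$ into cubes $q$ of side $h$, and let $\hat q$ be the concentric cube of side $3h$. Call $q$ {\em full} if $|q\cap E|>(1-\beta)|q|$. The full cubes have total measure at most $|E|/(1-\beta)$.

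Let $\mathcal G$ be the family of cubes $q$ such that $\hat q$ contains a cube which is not full. For $q\in\mathcal G$ we apply \eqref{remez} to $v_h$ on $\hat q$, with order $k+1$ in the place of $r$ and $D=\hat q\setminus E$:
$$\|\nabla v_h\|_{L^2(\hat q)}\le C_\beta\big(\|\nabla v_h\|_{L^2(\hat q\setminus E)}+h^k\|\nabla^{k+1}v_h\|_{L^2(\hat q)}\big).$$
Using the bound on $\omega(h)$ and $\int_{Y\setminus E}|\nabla v|^2\le\Lambda/\lambda^2$, we obtain
\begin{equation}\label{L2}
\sum_{q\in\mathcal G}\|\nabla v\|^2_{L^2(\hat q)}\le C_\beta\,h^{2r-2}\frac\Lambda J.
\end{equation}
We have $\int_{Y\setminus E}|\nabla v|\le\Lambda/\lambda$ and $|E|\le\Lambda$. Hence, by the Cauchy--Schwarz inequality on $E$,
\begin{equation}\label{L1}
\sum_{q\in\mathcal G}\|\nabla v\|_{L^1(\hat q)}\le C_\beta\,h^{r-1}\frac\Lambda{\sqrt J}.
\end{equation}

{\em Step 3: rounding.} Let $c_q$ be the mean of $v$ on $q$. Let $\sum'$ denote the sum over the pairs $(q,q')$ such that $q$ is not full and $q'\subset\hat q$. By \eqref{L1} and Poincar\'e's inequality,
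$$D:={\sum}'|c_q-c_{q'}|\le C_\beta\,h^{r-d}\frac\Lambda{\sqrt J}.$$
Let $\eta\in[\beta h^r/2,\beta h^r]$ be the reciprocal of an integer, and set $\pi(c)=\eta\lfloor c/\eta+\tau\rfloor$ for $\tau\in[0,1)$. Then $\pi(0)=0$, $\pi(1)=1$, $|\pi(c)-c|\le\eta$ and $\int_0^1|\pi(c)-\pi(c')|\,d\tau=|c-c'|$. We choose $\tau$ such that
$${\sum}'|\pi(c_q)-\pi(c_{q'})|\le D.$$
Let $\psi_q\in C_c^\infty(\hat q)$ be a partition of unity made of translates of one function, with $|\nabla^j\psi_q|\le C_jh^{-j}$. We define a smooth transition by $\tilde v=v_h+R_1+R_2$, where $R_1$ and $R_2$ are the periodic functions
$$R_1=\sum_{q\in\mathcal G}\psi_q(c_q-v_h),\qquad R_2=\sum_{q\in\mathcal G}\psi_q(\pi(c_q)-c_q).$$
If $q$ is not full, then all $q'\subset\hat q$ belong to $\mathcal G$, and $\tilde v=\sum_{q'\subset\hat q}\psi_{q'}\pi(c_{q'})$ in $q$. This function is constant in $q$ unless $\pi(c_{q'})\ne\pi(c_q)$ for some $q'\subset\hat q$, which happens for at most $D/\eta$ such cubes. Hence
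\begin{equation}\label{vol}
|Y\cap\supp\nabla\tilde v|\le\frac{|E|}{1-\beta}+h^d\frac D\eta\le|E|+\Big(2\beta+\frac{C_\beta}{\sqrt J}\Big)\Lambda.
\end{equation}

{\em Step 4: cost of the corrections.} By Plancherel's theorem, for $j\in\{0,1\}$ and $i\in\{1,2\}$ we have
$$[R_i]_\#^2\le C\big(h^{2(j-r)}\|\nabla^jR_i\|_2^2+h^{2(k+1-r)}\|\nabla^{k+1}R_i\|_2^2\big).$$
For $R_1$ we take $j=0$. We use \eqref{cut} with order $k+1$, then the inequality $\|v-c_q\|_{L^2(\hat q)}\le Ch\|\nabla v\|_{L^2(\hat q)}$, and finally \eqref{L2}, obtaining
$$[R_1]_\#^2\le C\omega(h)+Ch^{2-2r}\sum_{q\in\mathcal G}\|\nabla v\|^2_{L^2(\hat q)}\le C_\beta\frac\Lambda J.$$
For $R_2$ we take $j=1$. Write $R_2=\sum_q\psi_qe_q$, with $e_q=0$ if $q\notin\mathcal G$. In $q$ we have $|\nabla^lR_2|\le Ch^{-l}\max_{q'\subset\hat q}|e_{q'}-e_q|$ for $1\le l\le k+1$. These differences never exceed $2\eta$, and there are at most $2\Lambda/h^d$ full cubes. If $q$ is not full, they are also bounded by $|\pi(c_{q'})-\pi(c_q)|+|c_{q'}-c_q|$. Therefore
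$$[R_2]_\#^2\le Ch^{d-2r}\Big(\eta^2\frac\Lambda{h^d}+\eta D\Big)\le\Big(C\beta^2+\frac{C_\beta}{\sqrt J}\Big)\Lambda.$$
Together with \eqref{vh} and \eqref{vol}, these estimates give
$$|Y\cap\supp\nabla\tilde v|+[\tilde v]_\#^2\le\big(1+C\beta+C_\beta J^{-\frac14}\big)\Lambda.$$
The claim follows by choosing first $\beta$ small and then $J$ large.
\end{proof}

\section{Proof of the convergence theorem}\label{sec:proof}
Theorem \ref{main} follows from Propositions \ref{comp}, \ref{lower} and \ref{upper} below.

\subsection{Compactness}
By \eqref{FG}, a bound on $F_\e$ gives a bound on $G_\e^1$.

\begin{proposition}[Compactness]\label{comp}
Let $A$ be a bounded connected open set, let $\e_n\to0$ and $\sup_nG^1_{\e_n}(u_n;A)<+\infty$. Then there are constants $c_n$ such that a subsequence of $u_n-c_n$ converges in $L^{1/r}_{\rm loc}(A)$, hence in measure, and in $L^1(A)$ if $d=1$. If $u_n$ converges in measure, then it converges in $L^{1/r}_{\rm loc}(A)$.
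\end{proposition}
\begin{proof}
If $d=1$, Lemma \ref{oned} with $M=0$ shows that $u_n'$ is bounded in $L^1(A)$, which is enough.

In general, fix a cube $Q\subset A$ of side $\ell$, with edges parallel to the axes. Let $g_{n,i}(x)$ be the one-dimensional energy $G^1_{\e_n}$ of $u_n$ on the section of $Q$ through $x$ parallel to $e_i$. By \eqref{slice}, $\int_Qg_{n,i}\le C$. The set $Z_n$ where $g_{n,i}>\ell/(4\e_n)$ for some $i$ has then measure $O(\e_n)$. By Lemma \ref{oned}, the variation of $u_n$ on the $i$-th section through $x\notin Z_n$ is at most $C(1+g_{n,i}(x))^r$.

Join $x,y\in Q$ through the points $x^i=(y_1,\dots,y_i,x_{i+1},\dots,x_d)$. Outside a set of pairs of measure $O(\e_n)$ we have
$$|u_n(x)-u_n(y)|^{\frac1r}\le C\sum_{i=1}^d(1+g_{n,i}(x^i)).$$
By Fubini's theorem we can subtract a constant from $u_n$ so that $\int_{Q\setminus Z_n'}|u_n|^{1/r}\le C$, for some $Z_n'$ of measure $O(\e_n)$.

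The functions $U_n=\e_n^{r-1/2}u_n$ now tend to $0$ in measure, and $[U_n]_Q\le C$. By Lemma \ref{cube} they are bounded in $H^r(Q)$, so that they tend to $0$ in $L^2(Q)$. For any sets $Z\subset Q$ of measure $O(\e_n)$, H\"older's inequality gives
$$\int_Z|u_n|^{\frac1r}dx\le|Z|^{1-\frac1{2r}}\|u_n\|_{L^2(Q)}^{\frac1r}\le C\|U_n\|_{L^2(Q)}^{\frac1r}=o(1).$$
Hence $\int_Q|u_n|^{1/r}\le C$. Using the same estimate on the sections where $g_{n,i}>\ell/(4\e_n)$, and the bound on the variation on the others, we also get
$$\int_{Q\cap(Q-te_i)}|u_n(x+te_i)-u_n(x)|^{\frac1r}dx\le C|t|^{\frac1r}+o(1)$$
uniformly in $t$. The function $z\mapsto{\rm sign}(z)|z|^{1/r}$ is $\frac1r$-H\"older continuous. By the Fr\'echet--Kolmogorov theorem, ${\rm sign}(u_n)|u_n|^{1/r}$ is precompact in $L^1_{\rm loc}(Q)$, and so $u_n$ is precompact in $L^{1/r}_{\rm loc}(Q)$.

The constants subtracted on two overlapping cubes differ by a bounded amount, and they are bounded if $u_n$ converges in measure. A diagonal argument completes the proof.
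\end{proof}

\subsection{Lower bound}
Given a sequence $u_\e$, let $\mu_\e$ be the measure whose density is the integrand in $x$ of $F_\e(u_\e)$, after integrating in $y$ over $\Omega$ if $s>0$. Then $F_\e(u_\e;A)\le\mu_\e(A)$, with equality for $A=\Omega$. When the lower limit of $F_\e(u_\e)$ is finite we pass to a subsequence along which it is a limit, $u_\e$ converges almost everywhere, and $\mu_\e$ converges weakly$^*$ to a measure $\mu$ on $\overline\Omega$.

\begin{lemma}\label{rough}
Let $\Omega=I$ be an interval, and assume only {\rm(H1)} and {\rm(H3)}. If $u_\e\to u$ in measure and $\Lambda=\liminf_\e F_\e(u_\e)<+\infty$, then $u\in SBV(I)$ and
$$a\int_I|u'|^2dt\le\Lambda,\qquad\sum_{S(u)}|u^+-u^-|^{\frac1r}\le C\Lambda.$$
\end{lemma}
\begin{proof}
As above, $u_\e\to u$ weakly$^*$ in $BV(I)$. Given $\lambda$, let $M$ be as in (H3) with $b'=\frac12$. By (H1), a subsequence of $u_\e'\chi_{\{|u_\e'|\le M\}}$ converges weakly in $L^2$ to some $p_\lambda$ with $a\int p_\lambda^2\le\Lambda$. For each open interval $J\subset I$, Lemma \ref{oned} gives
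$$|Du-p_\lambda\,dt|(J)\le C\big(\mu(\overline J)/\lambda+\mu(\overline J)^r\big).$$
Let $p$ be a weak limit point of $p_\lambda$ as $\lambda\to+\infty$. Then $a\int p^2\le\Lambda$, and the measure $\eta=|Du-p\,dt|$ satisfies $\eta(J)\le C\mu(\overline J)^r$. By inner approximation, $\eta(J)\le C\mu(J)^r$.

Remove from $I$ the atoms of $\mu$ of mass at least $\delta$. Each compact subset of the remaining set is covered by open intervals with $\mu(J)<\delta$ overlapping at most twice, so that its $\eta$-measure is at most $C\delta^{r-1}\Lambda$. Since $r>1$, the measure $\eta$ is concentrated on the atoms of $\mu$. Moreover $\eta(\{t\})\le C\mu(\{t\})^r$, and all the claims follow.
\end{proof}

\begin{proposition}[Lower bound]\label{lower}
If $u_\e\to u$ in measure, then $\liminf_\e F_\e(u_\e)\ge F(u)$.
\end{proposition}
\begin{proof}
We may assume that the lower limit is finite.

\smallskip
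{\em Step 1: the domain and the bulk term.} The increasing functions $t\mapsto\inf_{t'\ge t}f_\e(t')$ still satisfy (H1) and (H3). We use them to define the one-dimensional energies on the sections of a cube $Q\subset\subset\Omega$ with an edge parallel to $e$. By \eqref{slice}, Fatou's lemma and Lemma \ref{rough}, almost all sections $u_y$ belong to $SBV(Q_y)$, and
$$a\int_{e^\perp}\int_{Q_y}|u_y'|^2dt\,dy\le\mu(\overline Q),\qquad\int_{e^\perp}\sum_{S(u_y)}|u_y^+-u_y^-|^{\frac1r}dy<+\infty.$$
Since $\min\{|z|,2T\}\le C_T|z|^{1/r}$, the variation of the sections of each truncation of $u$ is integrable in $y$. The slicing results in \cite[Section 3.11]{AFP} show that $u\in GSBV(\Omega)$ and $a\int_Q|\nabla u\cdot e|^2\le\mu(\overline Q)$. They also show that $u^\pm$ are finite $\Hd$-almost everywhere on $S(u)$, since almost all sections are bounded. Shrinking $Q$ and letting $e$ vary in a countable dense set, we obtain $d\mu/dx\ge a|\nabla u|^2$ almost everywhere.

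\smallskip
{\em Step 2: the surface term.} Let $\Theta$ be the Radon--Nikodym derivative of $\mu$ with respect to the restriction of $\Hd$ to the countably rectifiable set $S(u)$. For $x_0\in S(u)$ let $\nu=\nu_u(x_0)$ and $z=u^+(x_0)-u^-(x_0)$. For $\Hd$-almost every such $x_0$, as $\rho\to0$ we have
$$\rho^{1-d}\mu\big(x_0+\overline{Q(\rho)}\big)\to\Theta(x_0)<+\infty,$$
and $u(x_0+\rho x)-u^-(x_0)\to z\chi_{\{x\cdot\nu>0\}}$ in measure in $Q(1)$.

By a diagonal argument we find $\rho_n\to0$ and $\e_n$ with $\eta_n=\e_n/\rho_n\to0$, such that $v_n(x)=u_{\e_n}(x_0+\rho_nx)-u^-(x_0)$ has the same limit in measure and
$$\limsup_n\rho_n^{1-d}F_{\e_n}(u_{\e_n};x_0+Q(\rho_n))\le\Theta(x_0).$$
By scaling, $G^\lambda_{\eta_n}(v_n;Q(1))=\rho_n^{1-d}G^\lambda_{\e_n}(u_{\e_n};x_0+Q(\rho_n))$. Using \eqref{FG} and letting $b'\to1$, we get
$$\limsup_nG^\lambda_{\eta_n}(v_n;Q(1))\le\Theta(x_0)\qquad\hbox{for every }\lambda.$$
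By Proposition \ref{comp}, $v_n$ converges in $L^{1/r}_{\rm loc}(Q(1))$. Let $\tilde v_n$ and $t_n\in(\tau,1)$ be given by Lemma \ref{glue}. The functions $V_n(x)=\tilde v_n(\eta_n|z|^{1/r}x)/z$ are transitions from $0$ to $1$ with periods $L_n=t_n/(\eta_n|z|^{1/r})\to+\infty$, and
$$G^\lambda_{\eta_n}(\tilde v_n;\#)=t_n^{d-1}|z|^{\frac1r}L_n^{1-d}\,G_1^{\lambda'}(V_n;\#),\qquad\lambda'=\lambda|z|^{1-\frac1r}.$$
Taking $\lambda$ so large that $\lambda'\ge\lambda_\delta$, we deduce from Lemma \ref{flat} that
$$(1+\delta)\Theta(x_0)\ge\tau^{d-1}|z|^{\frac1r}\varphi(\nu).$$
We let $\delta\to0$ and $\tau\to1$. The two parts of $\mu$ that we have estimated are mutually singular, so that $\liminf_\e F_\e(u_\e)\ge\mu(\Omega)\ge F(u)$.
\end{proof}

\subsection{Upper bound}
We use the following case of a density theorem by Conti, Focardi and Iurlano.

\begin{lemma}[Theorem 1.1 and Corollary 2.1 of \cite{CFI}]\label{density}
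Let $u\in SBV(\Omega)$, with $\nabla u\in L^2$ and $|u^+-u^-|^{1/r}$ integrable on $S(u)$. There are functions $u_j$, each affine on the simplices of a locally finite decomposition of $\R^d$, such that $u_j\to u$ in $L^1(\Omega)$, $\nabla u_j\to\nabla u$ in $L^2(\Omega)$, and
$$\int_{S(u_j)\cap\Omega}g(u_j^+-u_j^-,\nu_{u_j})\,d\Hd\to\int_{S(u)}g(u^+-u^-,\nu_u)\,d\Hd$$
for all continuous $g\ge0$ with $g(-z,-\nu)=g(z,\nu)$, $g(0,\nu)=0$ and $g(z+z',\nu)\le g(z,\nu)+C|z'|^{1/r}$.
\end{lemma}

\begin{proposition}[Upper bound]\label{upper}
The upper $\Gamma$-limit $F''$ of $F_\e$, in measure or in $L^1(\Omega)$, satisfies $F''\le F$.
\end{proposition}
\begin{proof}
{\em Step 1: reduction to piecewise-affine functions.} The functional $F''$ is lower semicontinuous. Truncations do not increase $F$, and bounded functions with $F(u)<+\infty$ belong to $SBV(\Omega)$. By Lemmas \ref{bounds} and \ref{density}, we may then assume that there is a finite union $\Sigma$ of hyperplanes such that $u$ is affine on each component of $\R^d\setminus\Sigma$. For such functions it suffices to prove that
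\begin{equation}\label{closed}
F''(u)\le a\int_\Omega|\nabla u|^2dx+\int_{\Sigma\cap\overline\Omega}|u^+-u^-|^{\frac1r}\varphi(\nu_u)\,d\Hd.
\end{equation}
Indeed, by combining the inward directions of finitely many Lipschitz charts with non-negative piecewise-affine weights, we find a compactly supported, continuous and piecewise-affine field $X$ such that $\Psi_t={\rm id}+tX$ maps $\overline\Omega$ into $\Omega$ for small $t>0$. Applying \eqref{closed} to $u\circ\Psi_t$ and letting $t\to0$ removes the contribution of $\partial\Omega$.

\smallskip
{\em Step 2: construction.} A {\em face} is a component of the part of one hyperplane of $\Sigma$ which does not belong to the others. On its two sides $u$ equals affine functions $u^-$ and $u^+=u^-+z$.

Fix $\delta>0$. Dilating a transition by a factor $\ell$ multiplies the two terms in \eqref{cell} by $\ell$ and $\ell^{1-2r}$, respectively. Given a point $x$ in the closure of a face with normal $\nu$, we dilate an almost optimal transition by $\ell=|z(x)|^{1/r}$, or by a small $\ell$ if $z(x)=0$. This gives a smooth transition $v$ such that
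\begin{equation}\label{choice}
L^{1-d}\big(b|Y\cap\supp\nabla v|+z(x)^2[v]_\#^2\big)<|z(x)|^{\frac1r}\varphi(\nu)+\delta,
\end{equation}
and the inequality persists near $x$. By compactness, $\Hd$-almost all of $\Sigma\cap\overline\Omega$ is covered by finitely many disjoint, bounded, relatively open subsets $K_i$ of the faces, on each of which \eqref{choice} holds with a single transition $v_i$.

Take points $x_i\in K_i$ and compact sets $K_i'\subset K_i$. Take cut-off functions $0\le\psi_i\le1$ equal to $1$ near $K_i'$, with disjoint supports, each contained in the union of $K_i$ and the two adjacent components of $\R^d\setminus\Sigma$. With $\theta_\e$ an even compactly supported mollifier, define
$$u_\e=u*\theta_\e+\sum_i\psi_i\Big(u^-+z\,v_i\Big(\frac{x-x_i}\e\Big)-u*\theta_\e\Big).$$
There is $C_0$, independent of $K_i'$ and $\psi_i$, such that for small $\e$, in a ball containing $\overline\Omega$,
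\begin{equation}\label{C0}
u_\e=u\ \hbox{ where }\dist(\cdot,\Sigma)>C_0\e,\qquad|\nabla^ju_\e|\le C_0\e^{-j}\ \hbox{ for }0\le j\le k+1.
\end{equation}
In particular, $u_\e\to u$ in $L^1(\Omega)$.

\smallskip
{\em Step 3: estimate of the energy.} Fix $R\ge1$. If $s>0$, the pairs with $|x-y|>R\e$ contribute at most
$$C\e^{2r-1}(R\e)^{-2s}\|\nabla^ku_\e\|^2_{L^2(\Omega)}\le CR^{-2s},$$
with $C$ independent of $K_i'$. We estimate the rest of the energy according to the position of $x$.

Outside the layer $\{\dist(\cdot,\Sigma)\le(C_0+R)\e\}$ the perturbation vanishes, and by (H1) the first term tends to $a\int_\Omega|\nabla u|^2$.

In the layer the energy density is at most $C/\e$, by \eqref{C0} and (H2). Consider the points of the layer which do not lie on a normal segment of half-length $(C_0+R)\e$ centred in some $K_i'$. In the limit they contribute at most $C(C_0+R)\Hd(\Sigma\cap\overline\Omega\setminus\bigcup_iK_i')$.

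If $x$ lies on such a segment, centred at $\bar x\in K_i'$, set $\xi=(x-x_i)/\e$. For $j\in\{1,k\}$ and $|y|\le R$ we have
\begin{align*}
\e^j\nabla^ju_\e(x)&=z(\bar x)\nabla^jv_i(\xi)+O(\e),\\
\e^k\big(\nabla^ku_\e(x+\e y)-\nabla^ku_\e(x)\big)&=z(\bar x)\big(\nabla^kv_i(\xi+y)-\nabla^kv_i(\xi)\big)+O(\e|y|).
\end{align*}
Let $\delta'>0$. By (H1) and (H2), the quantity $\e f_\e(|\nabla u_\e|)$ tends uniformly to $0$ where $z(\bar x)\nabla v_i(\xi)=0$, and to $b$ where $|z(\bar x)\nabla v_i(\xi)|\ge\delta'$. It is bounded on the remaining set, whose relative measure in the layer vanishes as $\e\to0$ and then $\delta'\to0$. By periodic averaging, the upper limit of the energy on these segments is at most the integral over $K_i'\cap\overline\Omega$ of the left-hand side of \eqref{choice}.

We obtain \eqref{closed} by letting $K_i'$ invade $K_i$, then $R\to+\infty$, and finally $\delta\to0$.
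\end{proof}

\section{Computation of the surface tension}\label{sec:tension}
We finally prove Theorem \ref{tension}.

\subsection{The convex-envelope formula}
Being a $\Gamma$-limit, $F$ is lower semicontinuous in $L^1$. Its restriction to characteristic functions is the anisotropic perimeter with the continuous density $\varphi$. Hence the positively $1$-homogeneous extension of $\varphi$ is convex (see \cite[Section 5.2]{AFP}). Since $\varphi\le\kappa N$ by Lemma \ref{bounds}, claim (i) follows.

If the norm is induced by a scalar product, then \eqref{planch} reads
$$[v]_\#^2=c_{d,s}\int N(\xi)^{2r}|\hat v|^2d\xi.$$
Thus \eqref{calib} holds for every $e$ such that $|e\cdot\xi|\le N(\xi)$ for all $\xi$. Since $N$ is even and positively $1$-homogeneous, the supremum of $e\cdot\nu$ over these vectors is $N^{**}(\nu)$. Claim (ii) follows from Lemma \ref{bounds}.

Under the assumptions of (iii) we have $N(\xi)=|\xi|$. Applying \eqref{planch} to the quadratic form $T\mapsto T(\nu,\dots,\nu)^2$ we get
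$$[v]_\#^2\ge c_{d,s}\int|\xi|^{2s}|\nu\cdot\xi|^{2k}|\hat v|^2d\xi\ge c_{d,s}\int|\nu\cdot\xi|^{2r}|\hat v|^2d\xi.$$
This is \eqref{calib} with $e=\nu$, and (iii) is proved.

\begin{remark}\rm
The convexification is needed already for $d=r=2$. For the norm $\|T\|^2=T_{11}^2+T_{22}^2+16T_{12}^2$ we have $N(e_1+e_2)=18^{1/4}>N(e_1)+N(e_2)$. Hence one-dimensional profiles are not optimal in the diagonal directions.
\end{remark}

\subsection{A counterexample for non-Hilbertian norms}
Let $d=2$ and $r=3$. For a symmetric $3$-tensor $T$ let $T_j$ be its component with $j$ indices equal to $2$, so that $(\nabla^3v)_j=\partial_1^{3-j}\partial_2^jv$. Define a norm by
$$\|T\|=\max\big\{q(T)^{\frac12},\,3|T_1|,\,|T_2|\big\},\qquad q(T)=(T_0-T_2)^2+\big(\tfrac32T_1-T_3\big)^2.$$
We have
\begin{equation}\label{symbol}
q(\xi^{\otimes3})=\xi_1^6+\tfrac14\xi_1^4\xi_2^2-2\xi_1^2\xi_2^4+\xi_2^6.
\end{equation}
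This is at least $\xi_1^6$ if $3|\xi_2|\le|\xi_1|$, while $3|\xi_1^2\xi_2|\ge|\xi_1|^3$ otherwise. Hence $N(\xi)\ge|\xi_1|$ for all $\xi$, and $N^{**}(e_1)=N(e_1)=1$.

By Proposition \ref{SV} there is $V\in W^{3,\infty}(\R)$, increasing from $0$ to $1$, such that $V'$ is a multiple of $(1-\alpha^2t^2)_+^2$ and $b|\supp V'|+\int(V''')^2=\kappa$. Setting $A=\int(V')^2$, a direct computation gives
$$\int(V'')^2dt=3\alpha^2A,\qquad\int(V''')^2dt=\tfrac{63}2\alpha^4A.$$
For small $\tau>0$ consider the transition, with period $L=2\pi/\omega$,
$$v(x)=V(x_1-\tau\sin\omega x_2),\qquad\omega=\sqrt3\,\alpha,$$
and let $T=\nabla^3v$. Then $L^{-1}(b|Y\cap\supp\nabla v|+\int_YT_0^2)=\kappa$, and
\begin{gather*}
T_0=V''',\qquad T_1=-\tau\omega\cos(\omega x_2)V''',\\
T_2=\tau\omega^2\sin(\omega x_2)V''+O(\tau^2),\qquad T_3=\tau\omega^3\cos(\omega x_2)V'+O(\tau^2).
\end{gather*}
On $\supp\nabla v$ we have $\|T\|^2=q(T)$, except where $|V'''|\le C\tau$. On $\supp V'$ the function $V'''$ is a polynomial with simple zeros. The exceptional set has therefore measure $O(\tau)$ in $Y$, and $\|T\|^2=O(\tau^2)$ on it. By \eqref{planch} and \eqref{symbol},
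$$[v]_\#^2=\int_Yq(T)\,dx+O(\tau^3)=\int_Y\big(T_0^2+\tfrac14T_1^2-2T_2^2+T_3^2\big)dx+O(\tau^3).$$
It follows that
$$\frac1L\big(b|Y\cap\supp\nabla v|+[v]_\#^2\big)=\kappa+\frac{\tau^2\omega^2\alpha^4A}2\Big(\frac{63}8-18+9\Big)+O(\tau^3).$$
The last bracket equals $-\frac98$, so that the energy is less than $\kappa$ for small $\tau$. The strict inequality is preserved when $v$ is mollified at a small scale. Hence $\varphi(e_1)<\kappa=\kappa N^{**}(e_1)$, which is claim (iv).\qed

\begin{thebibliography}{99}

\bibitem{AJ}
N.~Abatangelo and S.~Jarohs.
\newblock Oscillatory phenomena for higher-order fractional Laplacians.
\newblock arXiv:2205.12610, 2022.

\bibitem{AJS}
N.~Abatangelo, S.~Jarohs, and A.~Salda\~na.
\newblock Integral representation of solutions to higher-order fractional Dirichlet problems on balls.
\newblock arXiv:1707.03603, 2017.

\bibitem{abg}
R.~Alicandro, A.~Braides, and M.~S. Gelli.
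\newblock Free-discontinuity problems generated by singular perturbation.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 128:1115--1129, 1998.

\bibitem{ag}
R.~Alicandro and M.~S. Gelli.
\newblock Free discontinuity problems generated by singular perturbation: the $n$-dimensional case.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 130:449--469, 2000.

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\newblock {\em Functions of Bounded Variation and Free Discontinuity Problems}.
\newblock Oxford University Press, 2000.

\bibitem{BDS}
G.~Bouchitt\'e, C.~Dubs, and P.~Seppecher.
\newblock Regular approximation of free-discontinuity problems.
\newblock {\em Math. Models Methods Appl. Sci.}, 10:1073--1097, 2000.

\bibitem{B}
A.~Braides.
\newblock Singular-perturbation problems in fractional Sobolev spaces---recent results.
\newblock In {\em New Frontiers in Homogenization and Fractional Calculus}, pages 1--20. Birkh\"auser, Cham, 2026. arXiv:2601.08573.

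\bibitem{BDV}
A.~Braides, A.~Defranceschi, and E.~Vitali.
\newblock Homogenization of free discontinuity problems.
\newblock {\em Arch. Rational Mech. Anal.}, 135:297--356, 1996.

\bibitem{BF}
A.~Braides and I.~Fonseca.
\newblock Asymptotic analysis of higher-order perturbations of the Perona--Malik functional.
\newblock {\em Adv. Calc. Var.}, to appear. arXiv:2602.21938.

\bibitem{BP}
A.~Braides and M.~Picerni.
\newblock Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case.
\newblock arXiv:2612.03845, 2026.

\bibitem{BDT}
G.~C. Brusca, D.~Donati, and C.~Trifone.
\newblock Singular perturbations models in phase transitions for anisotropic higher-order materials.
\newblock {\em Calc. Var. Partial Differential Equations}, 64:Paper No.~243, 2025.

\bibitem{Bu}
C.~Bucur.
\newblock Some observations on the Green function for the ball in the fractional Laplace framework.
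\newblock {\em Commun. Pure Appl. Anal.}, 15:657--699, 2016.

\bibitem{CFI}
S.~Conti, M.~Focardi, and F.~Iurlano.
\newblock Approximation of $SBV$ functions with possibly infinite jump set.
\newblock arXiv:2309.16557, 2023.

\bibitem{FM}
I.~Fonseca and S.~M\"uller.
\newblock Quasi-convex integrands and lower semicontinuity in $L^1$.
\newblock {\em SIAM J. Math. Anal.}, 23:1081--1098, 1992.

\bibitem{G}
R.~K. Getoor.
\newblock First passage times for symmetric stable processes in space.
\newblock {\em Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{H}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer, Berlin, second edition, 1990.

\bibitem{L}
G.~Leoni.
\newblock {\em A First Course in Fractional Sobolev Spaces}.
\newblock American Mathematical Society, Providence, RI, 2023.

\bibitem{P}
A.~Poliakovsky.
\newblock On the $\Gamma$-limit of singular perturbation problems with optimal profiles which are not one-dimensional. Part I: The upper bound.
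\newblock arXiv:1112.2305, 2011.

\bibitem{S}
M.~Solci.
\newblock Local interpolation techniques for higher-order singular perturbations of non-convex functionals: free-discontinuity problems.
\newblock arXiv:2402.10656, 2024.

\bibitem{S2}
M.~Solci.
\newblock Higher-order non-local gradient theory of phase-transitions.
\newblock arXiv:2411.01586, 2024.

\end{thebibliography}

\end{document}
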